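\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large \bf Exact Spectrum and Stability Threshold of Tachyon Supertubes in Type IIA G\"odel Spacetime}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{center} {\large \bf Abstract} \end{center}
We solve the linearized equations of a tachyon supertube of arbitrary cross section in the type IIA G\"odel spacetime, exactly in the rotation parameter $f$. We use the tachyon Dirac-Born-Infeld action with any integrable potential and keep all bosonic fluctuations, including those of the ordinary D2-brane supertube. The whole spectrum follows from one quadratic equation. Stability is decided by the sign of $D=Q_0+Q_1-4f{\cal A}$, where $Q_0$ and $Q_1$ are the D0 and string charges and ${\cal A}$ is the enclosed area. For $D>0$ the tube is linearly stable and locally minimizes the nonlinear energy, even if it wraps a closed timelike curve. For $D<0$ it has exponentially growing modes, although it is BPS and passes the earlier tests of radial stability. The calculation applies to every background of the Emparan-Mateos-Townsend family. Such a background contains a closed timelike curve if and only if it admits a supertube with an exponentially growing bending mode.

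\newpage
\section{Introduction}

Since the work of G\"odel [1] it has been known that smooth solutions of Einstein's equations can contain closed timelike curves (CTCs). Hawking conjectured that the laws of physics prevent their formation [2]. The discovery of supersymmetric G\"odel universes [3] showed that supersymmetry does not exclude them, and raised the question of whether the extended objects of string theory can detect them.

A natural probe is the supertube [4], a tubular D2-brane with D0 and fundamental string charges whose cross section may be any curve. Emparan, Mateos and Townsend [5] found that a circular supertube can have a negative kinetic term when it wraps a CTC, and interpreted this as an instability. Drukker, Fiol and Sim\'on [6] found the same effect in the type IIA G\"odel universe. Drukker [7] related it to the open string metric and identified the average of the kinetic coefficient with the inertial mass of the tube.

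A negative kinetic term does not by itself produce a growing mode. It was shown in [8] that these tubes sit at a maximum of the radial potential, so that they simply oscillate. Brace [9] extended this to the other circular probes of [5] and concluded that they are stable, at least under the uniform perturbations he considered. The coupled fluctuations of the shape and the gauge field have been solved in causal backgrounds, for modes that do not vary along the tube [10,11]. These works leave open which supertubes are stable against general perturbations.

A supertube can also be described as a tachyon kink on a non-BPS D3-brane [12,13]. Huang [14] used this description in the G\"odel universe. Working with the truncated Minahan-Zwiebach action [15], a circular tube and radial fluctuations, he reported a negative mode at first order in the rotation parameter $f$.

In this paper we solve the linear stability problem for the untruncated tachyon action, which contains the D2-brane problem as one sector. The value of $f$, the shape of the tube and the form of the perturbation are arbitrary, and the G\"odel universe may be replaced by any background of the family studied in [5]. We find that the nonzero frequencies are the roots of
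$$D\,\omega^2-4\pi n\,\omega-Q_1k^2-\Lambda\mu^2=0,\qquad n\in{\mathbb Z}. \eqno{(1.1)}$$
Here $k$ is the momentum along the tube and $\mu$ labels the internal excitations of the kink. The constants $Q_1>0$, $\Lambda>0$ and $D$ are integrals around the cross section. The tube is stable for $D>0$ and exponentially unstable for $D<0$. Thus the instability proposed in [5,6,14] exists, in modes that were not included in [8,9]. It has a sharp threshold, and for a given tube it is absent at small $f$.

In section 2 we put the action in a convenient exact form and obtain the tube solutions. In section 3 we decouple the fluctuations, derive (1.1), prove the stability criterion and relate it to the existence of CTCs. In the last section we compare with the earlier calculations.

\section{Exact Tube Solutions in G\"odel-type Spacetimes}

The backgrounds of [5], in the sign conventions of [6], are
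$$ds^2=-H_1^{-1}H_0^{-1/2}\,\vartheta^2+H_1^{-1}H_0^{1/2}dz^2+H_0^{1/2}dX\cdot dX,\qquad \vartheta=dt+a, \eqno{(2.1)}$$
$$\begin{aligned}
B_{NS}&=dt\wedge dz-H_1^{-1}\vartheta\wedge dz, & e^{2\Phi}&=H_1^{-1}H_0^{3/2},\\
C_3&=H_1^{-1}dt\wedge dz\wedge a, & C_1&=dt-H_0^{-1}\vartheta .
\end{aligned} \eqno{(2.2)}$$
The time $t$ is noncompact, and $z$ may be compact or not. The positive functions $H_0,H_1$ and the one-form $a=a_i\,dX^i$ are smooth on an open subset of ${\mathbb R}^8$. Supergravity requires $H_0,H_1$ to be harmonic and $a$ to be a Maxwell field, but we shall not need these conditions. The G\"odel spacetime is the case
$$H_0=H_1=1,\qquad a=fr^2d\theta,\qquad f>0, \eqno{(2.3)}$$
where $r,\theta$ are polar coordinates in one plane. Its circles with $r>1/f$ are CTCs.

The action of the non-BPS D3-brane is [12]
$$S=-\int V(T)\,e^{-\Phi}\sqrt{-\det M}+\int V(T)\,dT\wedge(C_3+C_1\wedge{\cal F}), \eqno{(2.4)}$$
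where $M=g+dT\otimes dT+{\cal F}$, $g$ is the induced metric and ${\cal F}=F-B_{NS}$. We assume only that $V$ is smooth, positive and integrable. We absorb the tension into $V$ and use units in which $2\pi\alpha'=1$ and the D2-brane tension is $\int V\,dT=1$.

The BPS kink of (2.4) has zero width [12]. Following Erkal, Kutasov and Lunin [16], we describe it as a smooth brane stretched along $T$. We therefore use worldvolume coordinates $(\xi,z,\sigma,T)$, oriented in this order, where $\xi$ is a time and $\sigma$ runs around the tube. If the fields do not depend on $T$ and the gauge field has no $T$ component, (2.4) is exactly the D2-brane action.

It is useful to measure the field strength from the critical electric field,
$$N=F-dt\wedge dz,\qquad {\cal F}=N+H_1^{-1}\vartheta\wedge dz. \eqno{(2.5)}$$
Then $C_3+C_1\wedge{\cal F}=(dt-H_0^{-1}\vartheta)\wedge N$. We write $[\Omega]$ for the $\xi z\sigma$ component of a three-form $\Omega$, omitting wedge signs inside the bracket, and define
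$$\nu=[\vartheta\,N],\qquad \zeta=[dz\,N],\qquad w^i=[dX^i N],\qquad P^i=[\vartheta\,dz\,dX^i]. \eqno{(2.6)}$$

Let $M_3$ be the $(\xi,z,\sigma)$ block of $M$, and let $E^A$ be the orthonormal frame read off from (2.1), with signs $\eta_A$. The three-dimensional identity for the determinant of a symmetric plus an antisymmetric matrix, together with the Cauchy-Binet formula, gives
$$\det M_3=\sum_{A<B<C}\eta_A\eta_B\eta_C[E^AE^BE^C]^2+\sum_A\eta_A[E^A{\cal F}]^2 .$$
Since ${\cal F}=N+E^t\wedge E^z$, the terms $[E^tE^zE^i]^2$ cancel between the two sums. What remains is $-e^{-2\Phi}\det M_3=H_0^{-2}(\nu^2-H_0{\cal R})$, with
$$\begin{aligned}
{\cal R}={}&\zeta^2+2P\cdot w+H_1w^2-\sum_{i<j}[\vartheta\,dX^idX^j]^2\\
&+H_0\sum_{i<j}[dz\,dX^idX^j]^2+H_0H_1\sum_{i<j<l}[dX^idX^jdX^l]^2 .
\end{aligned} \eqno{(2.7)}$$
The full determinant is $\det M=(1+\Sigma)\det M_3$, where
$$\Sigma=M_{TT}-1-M_{T\alpha}(M_3^{-1})^{\alpha\beta}M_{\beta T}. \eqno{(2.8)}$$
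The action is therefore, without approximation,
$$\begin{aligned}
S&=-\int dt\wedge N\wedge V dT+\int d\xi\,dz\,d\sigma\,dT\;V{\cal L},\\
{\cal L}&=H_0^{-1}\Big(\nu-\sqrt{(\nu^2-H_0{\cal R})(1+\Sigma)}\,\Big).
\end{aligned} \eqno{(2.9)}$$
The first term is topological and does not affect the field equations.

Now take any smooth closed curve $X_0(\sigma)$ with nonvanishing tangent $p=dX_0/d\sigma$, and set
$$X=X_0(\sigma),\qquad N=dz\wedge d\sigma,\qquad t=\xi+t_0(\sigma). \eqno{(2.10)}$$
The parameter $\sigma$ measures magnetic flux, so different parametrizations of a curve describe different distributions of D0 charge. The periodic function $t_0$ only specifies the time slices and will be chosen later.

On (2.10) we have $\nu=1$, $P=p$ and $w=0$, and every quantity that appears squared in (2.7) vanishes. Also $\Sigma$ is of second order in any variation. For $\delta X=x$, $\delta N=dA$ and any $\delta t$ we thus obtain
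$$\delta{\cal L}=p\cdot\delta w=p\cdot\partial_\xi x+p^2(\partial_\xi A_z-\partial_zA_\xi).$$
This is a total derivative, because $p$ depends only on $\sigma$. Hence (2.10) is an exact solution for every background, curve and potential. It is the tachyon form of the supertube of [4,5]. Its D0 charge per unit length and its string charge are
$$Q_0=\int d\sigma\,dT\,VN_{z\sigma}=\oint d\sigma,\qquad
Q_1=\int d\sigma\,dT\,V\frac{\partial{\cal L}}{\partial N_{\xi z}}=\oint p^2d\sigma. \eqno{(2.11)}$$

We next compute the energy of a general configuration, in any gauge in which $t-\xi$ is a fixed function of $\sigma$ and $X$. The energy is the Noether charge of translations of $t$ at fixed $F$. By (2.5) it exceeds the charge at fixed $N$ by the string charge. The first term of (2.9) contributes the D0 charge, and the second contributes its canonical energy. Per unit length in $z$ we have
$${\cal H}=Q_0+Q_1+\int d\sigma\,dT\,V\varepsilon,\qquad
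\varepsilon=v\cdot\frac{\partial{\cal L}}{\partial v}-{\cal L}, \eqno{(2.12)}$$
where an average over $z$ is understood, and $v$ denotes the velocities $\partial_\xi X^i$ and $N_{\xi b}$ with $b=z,\sigma,T$. The flat space version of this relation appears in [10].

For a static configuration $\varepsilon$ has a definite sign. To see this, write
$$M=H_1^{-1}H_0^{1/2}\,(dz+H_0^{-1/2}\vartheta)\otimes(dz-H_0^{-1/2}\vartheta)+h+N,$$
with $h=H_0^{1/2}dX\cdot dX+dT^2$. When $v=0$ the matrix $h+N$ has no $\xi$ row or column. Then $\det M=M_{\xi\xi}\det(h+N)$, the last determinant being taken over $(z,\sigma,T)$. In terms of ${\bf B}^b=\frac12\epsilon^{bcd}N_{cd}$ this gives
$$-{\cal L}\,\big|_{v=0}=H_0^{-1}\Big(\sqrt{N_{z\sigma}^2+H_0^{1/2}|{\bf B}^b\partial_bX|^2+\det h}-N_{z\sigma}\Big)\ \ge\ 0. \eqno{(2.13)}$$
The tube (2.10) saturates this inequality and has the BPS energy ${\cal H}=Q_0+Q_1$. A kink of finite width with the same $N$ has $\partial_TX\neq0$ and does not saturate it. This is the reason for studying the kink of zero width.

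\section{Fluctuation Spectrum and Threshold of Instability}

From now on $H_0$, $H_1$ and $a$ are evaluated on the curve, unless we refer to the exact Lagrangian. We define
$$\Gamma=H_1+H_0\,p^2,\qquad \lambda=H_0^{-1/2},\qquad
D=\oint\Gamma\,d\sigma-2\oint a,\qquad \Lambda=\oint\lambda\,d\sigma. \eqno{(3.1)}$$
Let $\alpha=a\cdot p+dt_0/d\sigma$. We choose $t_0$ so that
$$m\equiv\Gamma-2\alpha=D/Q_0 \eqno{(3.2)}$$
is constant. Such a $t_0$ is periodic, by the definition of $D$.

We parametrize a general fluctuation as
$$X=X_0+x,\qquad N=dz\wedge d\sigma+dA,\qquad t=\xi+t_0(\sigma)-a_i(X_0)\,x^i, \eqno{(3.3)}$$
where $x$ and $A$ depend on all four coordinates. The last relation fixes the reparametrizations of $\xi$. With this choice
$$\vartheta=d\tau+(\partial_ia_j-\partial_ja_i)\,x^ip^j\,d\sigma+O(2),\qquad \tau=\xi+\int^\sigma\!\alpha\,d\sigma, \eqno{(3.4)}$$
where $O(2)$ denotes terms of second order in the fluctuation. Thus the first-order change of $\vartheta$ has only a $\sigma$ component.

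We expand in the local coordinates $(\tau,z,\sigma,T)$, which have unit Jacobian. A dot denotes $\partial_\tau=\partial_\xi$. A prime denotes the $\sigma$ derivative at fixed $\tau$, which is $\partial_\sigma-\alpha\partial_\xi$. The subscripts $z$ and $T$ on $x$ denote derivatives. We put
$$b=(dA)_{z\sigma},\qquad e=(dA)_{\tau z},\qquad c_\beta=(dA)_{T\beta},\qquad W=\dot x+e\,p,$$
and note that $\zeta=(dA)_{\sigma\tau}$. The quantities in (2.7) become
$$\begin{aligned}
&\nu=1+b+O(2),\qquad P=p+x'+O(2),\qquad w=W+b\,\dot x+\zeta\,x_z+e\,x',\\
&[\vartheta\,dX^idX^j]=x^i_zp^j-x^j_zp^i+O(2),\\
&[dz\,dX^idX^j]=p^iW^j-p^jW^i+O(2),
\end{aligned} \eqno{(3.5)}$$
and the last sum in (2.7) is of fourth order. The curl of $a$ has dropped out. The first-order part of ${\cal R}$ is $2p\cdot W$, and its second-order part is
$$\begin{aligned}
{\cal R}_2={}&\zeta^2+2x'\cdot W+2p\cdot(b\,\dot x+\zeta x_z+e\,x')+H_1W^2\\
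&-p^2x_z^2+(p\cdot x_z)^2+H_0\big(p^2W^2-(p\cdot W)^2\big).
\end{aligned} \eqno{(3.6)}$$

To find $\Sigma$ we need $M_3$ on the tube and its inverse (compare [7]),
$$M_3=\begin{pmatrix}-\lambda/H_1&1/H_1&0\\ -1/H_1&1/(\lambda H_1)&1\\ 0&-1&p^2/\lambda\end{pmatrix},\qquad
M_3^{-1}=\frac1\lambda\begin{pmatrix}-\Gamma&p^2/\lambda&-1\\ -p^2/\lambda&p^2&-\lambda\\ -1&\lambda&0\end{pmatrix}.$$
To the required order $M_{TT}=1+x_T^2/\lambda$, and
$$M_{T\beta}=\delta_\beta^\sigma\;p\cdot x_T/\lambda+c_\beta,\qquad M_{\beta T}=\delta_\beta^\sigma\;p\cdot x_T/\lambda-c_\beta .$$
Substitution in (2.8) gives
$$\lambda\Sigma=u^2-\Gamma c_\tau^2-2c_\tau c_\sigma+O(3),\qquad u=x_T+c_z\,p. \eqno{(3.7)}$$
From (2.9), ${\cal L}={\cal R}/(2\nu)+H_0{\cal R}^2/8-\lambda^2\Sigma/2+O(3)$. With $\psi=-\zeta-p\cdot x_z$, the complete quadratic Lagrangian is therefore
$$\begin{aligned}
2{\cal L}_2={}&\Gamma W^2+2\dot x\cdot x'-p^2x_z^2+\psi^2+2e\,(2p\cdot x'-p^2b)\\
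&-\lambda\,(u^2-\Gamma c_\tau^2-2c_\tau c_\sigma).
\end{aligned} \eqno{(3.8)}$$

Two gauge symmetries remain. A reparametrization of $\sigma$ acts as $\delta x=\eta\,p$, $\delta A_z=-\eta$, and there is the $U(1)$ symmetry. We use the second to set $A_\tau=0$ and then the first to set $A_z=0$. In this gauge $e=0$ and
$$\psi=\dot A_\sigma-p\cdot x_z,\qquad u=x_T-p\,\partial_zA_T,\qquad c_\tau=-\dot A_T,\qquad c_\sigma=\partial_TA_\sigma-A_T' .$$
Define $\nabla\phi=V^{-1}\partial_T(V\phi)$. Varying $\int V{\cal L}_2$ with respect to $x$, $A_\sigma$ and $A_T$ gives
$$\Gamma\ddot x+2\dot x'-p^2x_{zz}-p\,\partial_z\psi-\lambda\nabla u=0, \eqno{(3.9)}$$
$$\dot\psi-\lambda\nabla\dot A_T=0, \eqno{(3.10)}$$
$$\lambda\big(\Gamma\ddot A_T+\dot A_T'+p\cdot\partial_zu-\partial_T\dot A_\sigma\big)+(\lambda\dot A_T)'=0. \eqno{(3.11)}$$

Consider a mode proportional to $e^{-i\omega\xi}$, with complex $\omega\neq0$. For such a mode the gauge is completely fixed, and no equation has been lost. Indeed, the Noether identity of the $\sigma$ reparametrizations says that the $A_z$ equation is the contraction of (3.9) with $p$. The Noether identity of the $U(1)$ symmetry then says that the $A_\tau$ equation has zero time derivative, so it holds as well.

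Equation (3.10) now determines $A_\sigma$,
$$\psi=\lambda\nabla A_T,\qquad\hbox{that is,}\qquad \dot A_\sigma=p\cdot x_z+\lambda\nabla A_T. \eqno{(3.12)}$$
This relation removes all the mixing between the fields, since it implies
$$p\,\partial_z\psi+\lambda\nabla u=\lambda\nabla\partial_Tx,\qquad
p\cdot\partial_zu-\partial_T\dot A_\sigma=-p^2\partial_z^2A_T-\lambda\,\partial_T\nabla A_T .$$
We put $\chi=\lambda^{1/2}A_T$ and return to the global time $\xi$, using (3.2). Equations (3.9) and (3.11) become nine independent scalar equations,
$$\begin{aligned}
\big(m\,\partial_\xi^2+2\partial_\xi\partial_\sigma-p^2\partial_z^2-\lambda\,\nabla\partial_T\big)\,x^i&=0,\\
\big(m\,\partial_\xi^2+2\partial_\xi\partial_\sigma-p^2\partial_z^2-\lambda\,\partial_T\nabla\big)\,\chi&=0.
\end{aligned} \eqno{(3.13)}$$
Conversely, any solution of (3.13) with $\omega\neq0$, completed by (3.12), solves all the linearized equations.

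The operator $-\nabla\partial_T$ is nonnegative on $L^2(VdT)$. We call its eigenvalues $\mu^2$ and its eigenfunctions $\phi_\mu$, including generalized eigenfunctions if there is a continuum. The constant function is a normalizable state with $\mu=0$, and it gives the fluctuations of the D2-brane. The partner operator $-\partial_T\nabla$ has the same nonzero spectrum, with eigenfunctions $\partial_T\phi_\mu$. It has no zero mode, because $1/V$ is not normalizable. For $V\propto e^{-T^2}$ the $\phi_\mu$ are Hermite polynomials and $\mu^2=0,2,4,\dots$. For $V\propto1/\cosh(T/\sqrt2)$ the spectrum consists of $\mu=0$ and the continuum $\mu^2\ge1/8$.

We insert $x^i=e^{-i\omega\xi+ikz}\,Y(\sigma)\,\phi_\mu(T)$ with real $k$, or the same expression for $\chi$ with $\partial_T\phi_\mu$ in place of $\phi_\mu$. Since (3.13) is of first order in $\sigma$, it can be integrated for any shape:
$$Y(\sigma)=Y(0)\exp\left[\frac{i}{2\omega}\int_0^\sigma\big(m\,\omega^2-p^2k^2-\lambda\mu^2\big)\,d\sigma\right]. \eqno{(3.14)}$$
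This is single valued exactly when the exponent changes by $2\pi in$ around the tube, with $n$ an integer. We have obtained the spectrum.

\medskip
\noindent{\it A physical mode with $\omega\neq0$ exists if and only if
$$D\,\omega^2-4\pi n\,\omega-Q_1k^2-\Lambda\mu^2=0 \eqno{(3.15)}$$
for some integer $n$. It has eight polarizations if $\mu=0$, and nine for each $\phi_\mu$ with $\mu>0$.}
\medskip

Suppose first that $D<0$. The roots of (3.15) are then complex precisely when
$$|D|\,(Q_1k^2+\Lambda\mu^2)>4\pi^2n^2, \eqno{(3.16)}$$
and one of the two roots describes a growing mode. In particular every $k\neq0$ is unstable for $n=\mu=0$. The corresponding bending mode is
$$\begin{aligned}
&x={\bf c}\;e^{\gamma\xi}\cos kz\;\exp\left[-\frac{k^2}{2\gamma}\int_0^\sigma\Big(p^2-\frac{Q_1}{Q_0}\Big)d\sigma\right],\qquad \gamma=|k|\sqrt{\frac{Q_1}{|D|}},\\
&A_\sigma=\gamma^{-1}p\cdot x_z,\qquad A_T=0,
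\end{aligned} \eqno{(3.17)}$$
where ${\bf c}$ is any constant vector in ${\mathbb R}^8$. This solution is smooth, single valued and bounded on each time slice. It grows exponentially along the Killing vector $\partial_t$, so its growth does not depend on the choice of $t_0$. Being independent of $T$, it is also an unstable mode of the ordinary D2-brane supertube. At long wavelength it describes the tube bending as a whole, like a string of tension $Q_1$ and negative inertial mass $D$ per unit length.

Suppose next that $D>0$. All roots of (3.15) are then real. We can also control perturbations with arbitrary time dependence, including those of zero frequency. Written in terms of $\xi$, the Lagrangian (3.8) has the conserved energy $\int V\varepsilon_2$, where
$$2\varepsilon_2=m\,(\dot x^2+\lambda\dot A_T^2)+\dot A_\sigma^2+\big(p^2x_z^2-(p\cdot x_z)^2\big)+\lambda u^2. \eqno{(3.18)}$$
Each term is nonnegative, since $m=D/Q_0>0$. For a perturbation of finite energy the velocities therefore remain bounded in the $L^2$ norm with weight $V$. The fields can grow at most linearly in time, as they do when a tube drifts with constant velocity.

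The positivity of the energy extends to the nonlinear theory. Consider the exact Lagrangian (2.9) in the parametrization (3.3) with $A_\xi=A_z=0$, so that $v=(\dot x,\dot A_\sigma,\dot A_T)$. Let ${\cal L}_{vv}$ be its Hessian with respect to $v$. Differentiating $\varepsilon(sv)$ with respect to $s$, with the other arguments fixed, gives the identity
$$\varepsilon(v)=-{\cal L}\,\big|_{v=0}+\int_0^1 s\;v\cdot{\cal L}_{vv}(sv)\cdot v\;ds. \eqno{(3.19)}$$
The first term is nonnegative by (2.13). On the tube, (3.18) shows that ${\cal L}_{vv}$ is diagonal with entries $m$, $1$ and $\lambda m$, and so is positive definite. Now ${\cal L}$ is a smooth function of $x$, $\partial x$, $dA$ and the compact variable $\sigma$, and it has no explicit dependence on $\xi$, $z$ or $T$. There is therefore a $\delta>0$ such that ${\cal L}_{vv}$ remains positive definite whenever $|x|,|\partial x|,|dA|<\delta$. For all such configurations $\varepsilon\ge0$ at every point, and (2.12) gives
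$${\cal H}\ge Q_0+Q_1. \eqno{(3.20)}$$
This argument does not require the cross section of the tube to be spacelike.

Finally, if $D=0$, then (3.15) with $n=k=\mu=0$ holds for every $\omega$. The linearized equations then leave the motion $x=x(\xi)$ undetermined. We arrive at the following criterion.

\medskip
\noindent{\it For $D>0$ the supertube is linearly stable, and it is a local, degenerate minimum of the exact energy at fixed charges. For $D<0$ it is exponentially unstable. The value $D=0$ is the threshold, at which the linear evolution is not unique.}
\medskip

We now relate the sign of $D$ to causality. Let $dl=|dX|$ be the Euclidean arc length on an oriented closed curve, and let $\beta=d\sigma/dl$ be the magnetic flux density, which may be any positive function. Then
$$D=\oint\Big(H_1\beta+\frac{H_0}{\beta}\Big)dl-2\oint a\ \ge\ 2\oint\sqrt{H_0H_1}\;dl-2\oint a, \eqno{(3.21)}$$
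with equality for $\beta=\sqrt{H_0/H_1}$. The curve therefore supports a tube with $D<0$ if and only if
$$\oint a>\oint\sqrt{H_0H_1}\;dl. \eqno{(3.22)}$$

If (3.22) holds, let $\kappa>1$ be the ratio of its two sides. Lift the curve to spacetime at fixed $z$ by setting $dt=\kappa\sqrt{H_0H_1}\,dl-a$. The lift closes, and along it $ds^2=H_0^{1/2}(1-\kappa^2)\,dl^2<0$. It is thus a CTC lying on the tube.

Conversely, suppose that the background contains a CTC. By (2.1) we may orient it so that $\vartheta>\sqrt{H_0H_1}\,dl$ everywhere along it. Since $\oint dt=0$, its projection to ${\mathbb R}^8$ satisfies (3.22). A $C^1$-small deformation makes the projection a smooth embedded curve and preserves the strict inequality. By (3.15), growing modes with $k\neq0$ exist only for $D<0$. This proves the following equivalence.

\medskip
\noindent{\it A background (2.1), (2.2) contains a closed timelike curve if and only if it admits a BPS supertube with an exponentially growing mode of momentum $k\neq0$.}
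\medskip

In the G\"odel spacetime (2.3) we have $\Lambda=Q_0$ and
$$D=Q_0+Q_1-4f{\cal A},\qquad {\cal A}=\frac12\oint r^2d\theta. \eqno{(3.23)}$$
Apart from the charges, the spectrum depends on the shape only through the signed area ${\cal A}$ of its projection on the plane of rotation. If the curve has length $\ell$, the Cauchy-Schwarz and isoperimetric inequalities give $Q_0Q_1\ge\ell^2\ge4\pi{\cal A}$. Both are saturated by a positively oriented circle with uniform flux in that plane. Writing $q_i=Q_i/2\pi$, we conclude that {\it all tubes with given charges are stable if and only if}
$$2f<\frac1{q_0}+\frac1{q_1}. \eqno{(3.24)}$$

For the circle of radius $R$ with $\sigma=B\theta$ we have $q_0=B$ and $q_1=R^2/B$. Equation (3.15) reads
$$\big(B^2+R^2-2fBR^2\big)\,\omega^2-2nB\,\omega-R^2k^2-B^2\mu^2=0. \eqno{(3.25)}$$
This tube lies beyond the threshold precisely when
$$2fB>1\qquad\hbox{and}\qquad R>\frac{B}{\sqrt{2fB-1}}. \eqno{(3.26)}$$
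The critical radius is at least $1/f$, with equality only for $B=1/f$. Tubes with $2fB\le1$ are stable at every radius. Wrapping a CTC is thus necessary for the instability of a given tube, but it is not sufficient.

\section{Discussions}

Several earlier results are special cases of (3.15) and serve as checks. In flat space with $k=\mu=0$ it gives $\omega=4\pi n/(Q_0+Q_1)$. This agrees with the spectrum of the round tube in [10], and with the finding of [11] that the period of oscillation is fixed by the charges. For a circle in the G\"odel universe, $D/2\pi$ is the kinetic coefficient of [6] and the inertial mass of [7]. For a circle in an axisymmetric background, the breathing mode has $k=\mu=0$ and $n=\pm1$, because our components $x^i$ are Cartesian. Its frequency is
$$|\omega|=\frac{4\pi}{|D|}=\frac{2}{|H_1q_0+H_0q_1-2a_\theta|}, \eqno{(4.1)}$$
which is also what follows from equations (3.25) and (4.4) of [9].

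We can now reconcile [5,6] with [8,9]. For $k=\mu=0$ the frequencies $4\pi n/D$ are real for either sign of $D$. No perturbation of the D2-brane that is uniform along the tube can therefore show the instability, whatever its angular dependence. The terms $Q_1k^2$ and $\Lambda\mu^2$, on the other hand, keep their sign when $D$ changes sign. Once they are included, every circular BPS probe with a negative kinetic term is unstable.

Our criterion differs from the conclusion of [14]. A given tube has $D>0$ for small $f$, so the action (2.4) has no negative mode at first order in $f$. The example $f=0.1$, $q_0=q_1=5$ considered there has $D=10\pi$ and is stable.

First-order perturbation theory does not support a negative radial mode in the truncated model either. With $\rho=\ln r$ and electric field $E=\sqrt2+O(f)$, the radial action of [14] is, to first order in $f$, proportional to
$$\int d\rho\;e^{-T^2}\Big[(\partial_\rho T)^2+\frac{B^2}{2}+e^{2\rho}\,(c_1+c_2\,\partial_\rho T)\Big], \eqno{(4.2)}$$
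where $c_1$ and $c_2$ are constants of order $f$. At $f=0$ the kink $T=B(\rho-\rho_0)/\sqrt2$ has a translational zero mode, and the other radial modes lie above a gap. Evaluated on this kink, the perturbation equals $Ce^{2\rho_0}$ for some constant $C$. The kink continues to a nearby solution only if this expression is stationary in $\rho_0$, which requires $C=0$. The first-order shift of the zero eigenvalue is proportional to the second derivative of the same expression, and so it vanishes too.

Our results concern a classical probe governed by the effective action (2.4). We have not included backreaction or higher-derivative corrections. The physical status of the levels $\mu>0$ depends on how far (2.4) can be trusted, but the threshold $D=0$ and the mode (3.17) follow from the D2-brane action alone. We have also not proved nonlinear stability of the time evolution. The bound (3.20) is local, and waves that depend on $T$ can eventually reach a regime in which nonlinear terms matter [16].

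In conclusion, we have found the complete bosonic spectrum of nonzero frequencies of a supertube of any shape, in the G\"odel universe and in all the backgrounds of [5]. One integral around the cross section decides its stability, and tubes beyond the threshold exist exactly when the background has closed timelike curves. The end point of the bending instability, and its relation to the domain walls proposed in [6,7], remain open questions.

\newpage
\begin{enumerate}
\item K.~G\"odel, ``An example of a new type of cosmological solutions of Einstein's field equations of gravitation,'' Rev.\ Mod.\ Phys.\ 21 (1949) 447.
\item S.~W.~Hawking, ``The chronology protection conjecture,'' Phys.\ Rev.\ D 46 (1992) 603.
\item J.~P.~Gauntlett, J.~B.~Gutowski, C.~M.~Hull, S.~Pakis and H.~S.~Reall, ``All supersymmetric solutions of minimal supergravity in five dimensions'' [hep-th/0209114]; E.~K.~Boyda, S.~Ganguli, P.~Ho\v rava and U.~Varadarajan, ``Holographic protection of chronology in universes of the G\"odel type,'' Phys.\ Rev.\ D 67 (2003) 106003 [hep-th/0212087]; T.~Harmark and T.~Takayanagi, ``Supersymmetric G\"odel universes in string theory,'' Nucl.\ Phys.\ B 662 (2003) 3 [hep-th/0301206].
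\item D.~Mateos and P.~K.~Townsend, ``Supertubes,'' Phys.\ Rev.\ Lett.\ 87 (2001) 011602 [hep-th/0103030]; D.~Mateos, S.~Ng and P.~K.~Townsend, ``Tachyons, supertubes and brane/anti-brane systems,'' JHEP 0203 (2002) 016 [hep-th/0112054].
\item R.~Emparan, D.~Mateos and P.~K.~Townsend, ``Supergravity supertubes,'' JHEP 0107 (2001) 011 [hep-th/0106012].
\item N.~Drukker, B.~Fiol and J.~Sim\'on, ``G\"odel's universe in a supertube shroud,'' Phys.\ Rev.\ Lett.\ 91 (2003) 231601 [hep-th/0306057].
\item N.~Drukker, ``Supertube domain-walls and elimination of closed time-like curves in string theory'' [hep-th/0404239].
\item D.~Brace, C.~A.~R.~Herdeiro and S.~Hirano, ``Classical and quantum strings in compactified pp-waves and G\"odel type universes'' [hep-th/0307265]; D.~Brace, ``Closed geodesics on G\"odel-type backgrounds,'' JHEP 0312 (2003) 021 [hep-th/0308098].
\item D.~Brace, ``Over-rotating supertube backgrounds'' [hep-th/0310186].
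\item B.~Cabrera Palmer and D.~Marolf, ``Counting supertubes'' [hep-th/0403025].
\item S.~Giusto, S.~D.~Mathur and Y.~K.~Srivastava, ``Dynamics of supertubes'' [hep-th/0510235]; Y.~K.~Srivastava, ``Perturbations of supertube in KK monopole background'' [hep-th/0611320].
\item M.~R.~Garousi, ``Tachyon couplings on non-BPS D-branes and Dirac-Born-Infeld action,'' Nucl.\ Phys.\ B 584 (2000) 284 [hep-th/0003122]; E.~A.~Bergshoeff, M.~de Roo, T.~C.~de Wit, E.~Eyras and S.~Panda, ``T-duality and actions for non-BPS D-branes,'' JHEP 0005 (2000) 009 [hep-th/0003221]; A.~Sen, ``Dirac-Born-Infeld action on the tachyon kink and vortex,'' Phys.\ Rev.\ D 68 (2003) 066008 [hep-th/0303057].
\item L.~Martucci and P.~J.~Silva, ``Kinky D-branes and straight strings of open string tachyon effective theory'' [hep-th/0306295]; C.~Kim, Y.~Kim, O-K.~Kwon and P.~Yi, ``Tachyon tube and supertube,'' JHEP 0309 (2003) 042 [hep-th/0307184].
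\item W.-H.~Huang, ``Instability of tachyon supertube in type IIA G\"odel spacetime'' [hep-th/0412096].
\item J.~A.~Minahan and B.~Zwiebach, ``Effective tachyon dynamics in superstring theory,'' JHEP 0103 (2001) 038 [hep-th/0009246].
\item D.~Erkal, D.~Kutasov and O.~Lunin, ``Brane-antibrane dynamics from the tachyon DBI action'' [arXiv:0901.4368].
\end{enumerate}
\end{document}
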